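\documentclass[11pt]{article}

\usepackage[OT2,T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\DeclareSymbolFont{cyr}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyr}{"58}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\Edual}{E^{\vee}}
\newcommand{\Fdual}{F^{\vee}}
\newcommand{\tor}{\mathrm{tor}}

\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{conj}[lem]{Conjecture}
\newtheorem{thm}[lem]{Theorem}

\title{Congruences and the index of the Heegner point:\\
a short proof of a theorem of Agashe}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $E$ and $F$ be optimal elliptic curves over~$\Q$ of conductor~$N$
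whose newforms are congruent modulo~$r$. Suppose that $F(\Q)$ has rank at
least two, and that $E$ has analytic rank one over an imaginary quadratic
field~$K$ satisfying the Heegner hypothesis. A theorem of Agashe asserts
that $r$ divides the index of the Heegner point in~$E(K)$, given a
multiplicity one hypothesis, a maximality condition on~$r$, and a
condition on torsion. We give a short proof that needs only the first of
these. The idea is that the map $J_0(N)\to E$ becomes divisible by~$r$ on
the kernel of $J_0(N)\to F$, and that this kernel contains a multiple of
the Heegner point. The proof also shows that a further hypothesis, which
Agashe later added to repair his argument, is unnecessary.
\end{abstract}

\section{Introduction and results}

When two elliptic curves meet inside a modular Jacobian, rational points
on one of them can give rise to elements of the Shafarevich-Tate group of
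the other. This is the basic construction in Mazur's theory of visibility
(see \cite{CM}, \cite{AS}). If the second curve has analytic rank one, then
the Birch and Swinnerton-Dyer conjecture predicts that such elements are
matched by divisibility of a Heegner point. The main theorem of
Agashe's article~\cite{Ag1} is a divisibility of this kind. The purpose of
this note is to derive that theorem, with fewer hypotheses, from a count
of torsion points and one application of the Weil pairing.

We first fix notation. Let $J=J_0(N)$ be the Jacobian of~$X_0(N)$
over~$\Q$, and let $\T\subseteq\mathrm{End}(J)$ be the ring generated by
the operators $T_\ell$ ($\ell\nmid N$) and $U_p$ ($p\mid N$). Throughout,
$f$ and~$g$ are newforms in $S_2(\Gamma_0(N))$ with Fourier coefficients
in~$\Z$. Their eigenvalues define ring homomorphisms
$\lambda_f,\lambda_g:\T\to\Z$, with kernels $I_f$ and~$I_g$. The
corresponding optimal elliptic curves are the quotients
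$$\pi_E:J\to E=J/I_fJ, \qquad \pi_F:J\to F=J/I_gJ.$$
For a positive integer~$r$, we call $f$ and~$g$ {\em congruent
modulo~$r$} if $a_n(f)\equiv a_n(g)\pmod r$ for all~$n$. In that case
$\lambda_f\equiv\lambda_g\pmod r$.

Let $K$ be an imaginary quadratic field, of discriminant other than $-3$
and~$-4$, in which every prime factor of~$N$ splits. Fix an ideal
$\NN\subseteq\OO_K$ with $\OO_K/\NN\cong\Z/N\Z$. The isogeny
$\C/\OO_K\to\C/\NN^{-1}$ is a point~$x$ of~$X_0(N)$ over the Hilbert class
field of~$K$, and we write $P\in J(K)$ for the trace to~$K$ of the class of
$(x)-(\infty)$. As in~\cite{Ag1}, we rely on the following two theorems, in
which $A$ is either $E$ or~$F$.
\begin{itemize}
\item[(GZ)] The point $\pi_A(P)$ has infinite order if and only if
$L(A/K,s)$ has a simple zero at $s=1$ (Gross and Zagier \cite[\S V.2]{GZ};
see \cite[Thm.~1.1]{CST} for even discriminants).
\item[(K)] If $\pi_A(P)$ has infinite order, then $A(K)$ has rank one
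(Kolyvagin \cite[Thm.~A]{Ko}; see also \cite[Thm.~1.3]{Gr}).
\end{itemize}
So when $L(E/K,s)$ has a simple zero at $s=1$, the group
$E(K)/\Z\pi_E(P)$ is finite. Its predicted order is as follows
\cite[\S V.2]{GZ}.

\begin{conj}[Birch and Swinnerton-Dyer, Gross-Zagier]
If $L(E/K,s)$ has a simple zero at $s=1$, then
\begin{equation}\label{eqn:bsd}
|E(K)/\Z\pi_E(P)|\stackrel{?}{=}
c_E\cdot\prod_{p\mid N}c_p(E)\cdot|\Sha(E/K)|^{1/2},
\end{equation}
with $c_E$ the Manin constant and $c_p(E)$ the Tamagawa number at~$p$.
\end{conj}

To bring in congruences, we place both curves inside~$J$. The kernels of
$\pi_E$ and~$\pi_F$ are connected, so the dual maps $\pi_E^\vee$
and~$\pi_F^\vee$ embed $\Edual\cong E$ and $\Fdual\cong F$ in $J^\vee=J$,
over~$\Q$. It is standard that $\T$ acts on~$\Edual$ through~$\lambda_f$,
and likewise on~$\Fdual$ through~$\lambda_g$. (The Atkin-Lehner involution
$w=w_N$ acts on~$f$ by a sign, so $\pi_E\circ wtw=\lambda_f(t)\pi_E$ for
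$t\in\T$. Now dualize, using that the dual of $wtw$ is~$t$.)

A maximal ideal $\m\subset\T$ has {\em multiplicity one} if
$\dim_{\T/\m}J[\m]=2$. The only maximal ideals that concern us are
$\m_p=(p,I_f)$ for $p$ prime; here $\T/\m_p=\Z/p\Z$. The ideal $\m_p$ is
known to have multiplicity one when $p$ is odd, $p^2\nmid N$ and $E[p]$ is
irreducible (see \cite[Thm.~5.2]{Ri} for $p\nmid N$, and
\cite[Thm.~2.1(ii)]{Wi} and \cite{ARS} for $p\mid N$).

The equality in the next lemma is not new. For prime~$r$ it appears in
\cite[p.~20]{CM}, and in \cite[Lemma~1.2]{Ag1} it is deduced from a result
of Emerton~\cite{Em} on component groups. We prove it by counting.

\begin{lem}\label{lem:count}
If $f$ and $g$ are congruent modulo~$r$, and $\m_p$ has multiplicity one
for each prime $p\mid r$, then $\Edual[r]=\Fdual[r]$ inside~$J$.
\end{lem}

\begin{proof}
The finite group $G=\Edual[r]+\Fdual[r]$ is killed by~$r$. It is also
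killed by~$I_f$, because $\lambda_f\equiv\lambda_g\pmod r$. For each prime
$p\mid r$ we therefore have $G[p]\subseteq J[\m_p]$, and so
$|G[p]|\le p^2$. Hence $G$ is a product of two cyclic groups of order
dividing~$r$, and $|G|\le r^2$. Its subgroups $\Edual[r]$ and $\Fdual[r]$
have order~$r^2$, so each of them equals~$G$.
\end{proof}

Here is the main result. Its proof is in Section~\ref{sec:proofs}.

\begin{thm}\label{thm:main}
Suppose that $L(E/K,s)$ has a simple zero at $s=1$ and that $F(\Q)$ has
rank at least two. Let $r$ be a positive integer for which:\\
(a) $f$ and $g$ are congruent modulo~$r$;\\
(b) $\m_p$ has multiplicity one for each prime $p\mid r$.\\
Then $r$ divides $|E(K)/\Z\pi_E(P)|$.
\end{thm}

\begin{cor}\label{cor:main}
Keep the assumptions on $L(E/K,s)$ and $F(\Q)$. Let $q$ be an odd prime
with $q^2\nmid N$ and $E[q]$ irreducible, and suppose that $f$ and~$g$ are
congruent modulo~$q^e$, where $e\ge1$. Then $q^e$ divides
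$|E(K)/\Z\pi_E(P)|$. If in addition $q\nmid\prod_{p\mid N}c_p(E)$, then the
value of $|\Sha(E/K)|$ predicted by~(\ref{eqn:bsd}) has $q$-adic valuation
at least~$2e$.
\end{cor}

\begin{proof}
The criterion recalled above shows that $\m_q$ has multiplicity one, so the
theorem applies with $r=q^e$. The last assertion follows because an odd
prime whose square does not divide~$N$ does not divide~$c_E$
\cite[Cor.~4.1]{Ma}.
\end{proof}

Theorem~\ref{thm:main} contains \cite[Thm.~1.4]{Ag1}. Indeed, that theorem
assumes multiplicity one for every maximal ideal of residue characteristic
dividing~$r$ in the support of $J[I_f]$ or~$J[I_g]$. For $p\mid r$, our
$\m_p$ is such an ideal, being the annihilator of any nonzero point of
$\Edual[p]\subseteq J[I_f]$. That theorem also has two hypotheses that we
omit: that the congruence holds modulo no higher power of any prime
dividing~$r$, and that $r$ is prime to the order of the torsion in the image
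of~$\T P$ in $J'=J/(I_f\cap I_g)J$. Accordingly, Corollary~\ref{cor:main}
does without the condition $q\nmid|J(K)_\tor|$ of \cite[Cor.~1.5]{Ag1}.

Agashe's proof takes place in the abelian surface~$J'$. It writes the index
as a product of two factors by Galois cohomology, and then distributes $r$
between them by comparing the Kummer sequences of the images of $\Edual$
and~$\Fdual$ in~$J'$. He later pointed out \cite[Remark~4.4]{Ag0} that the
passage from $\Edual[r]=\Fdual[r]$ to the same equality for these images had
not been justified. He repaired it, for $r$ a power of~$p$, by assuming that
$f$ and~$g$ are congruent to no third newform of level dividing~$N$ modulo a
prime above~$p$. Our argument uses neither $J'$ nor Galois cohomology, and it
shows that the theorem is true as first stated.

Another approach is to construct elements of $\Sha(E/K)$ by visibility and
then to bound that group in terms of the index by an Euler system. In the
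form recorded in \cite[Remark~4.4]{Ag0}, this shows that $r$ divides the
square of the index, under restrictions on the level, the torsion, the
Tamagawa numbers and the Galois image. A proof of the full Birch and
Swinnerton-Dyer formula over~$\Q$ in analytic rank at most one has recently
been announced~\cite{OA}. We use no result of either kind, and the
Shafarevich-Tate group does not enter the proof of Theorem~\ref{thm:main}.

The general idea of studying the divisibility of Heegner points through
congruences and multiplicity one is well established in the context of
level raising; see Bertolini and Darmon~\cite{BD}, Vatsal~\cite{Va}, and
Gross and Parson~\cite{GP}. Kriz and Li~\cite{KL} prove a related congruence
between the $p$-adic logarithms of Heegner points on congruent curves, up to
Euler factors, when $p$ splits in~$K$. For our purposes all that is needed
is the following dual form of Lemma~\ref{lem:count}, which comes from
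standard properties of abelian varieties.

\begin{prop}\label{prop:div}
Let $B=I_gJ$ be the kernel of~$\pi_F$. If $\Edual[r]=\Fdual[r]$, then
$\pi_E|_B=r\phi$ for some homomorphism $\phi:B\to E$ defined over~$\Q$.
\end{prop}

\section{Proofs}\label{sec:proofs}

For an abelian variety $A$ over~$\Q$, let
$\langle\ ,\ \rangle:A[r]\times A^\vee[r]\to\mu_r$ be the Weil pairing. It
is perfect, and any homomorphism of abelian varieties is adjoint to its dual
with respect to these pairings \cite[\S20]{Mu}.

\begin{proof}[Proof of Proposition~\ref{prop:div}]
Let $b\in B[r]$ and $y\in\Edual[r]$. By hypothesis,
$\pi_E^\vee(y)=\pi_F^\vee(z)$ for some $z\in\Fdual[r]$, and so
$$\langle\pi_E(b),y\rangle=\langle b,\pi_E^\vee(y)\rangle
=\langle b,\pi_F^\vee(z)\rangle=\langle\pi_F(b),z\rangle=1.$$
As $y$ is arbitrary, $\pi_E(b)=0$. Thus $\pi_E|_B$ kills $B[r]$. Since $B$
is an abelian variety, multiplication by~$r$ identifies $B/B[r]$ with~$B$
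over~$\Q$. Hence $\pi_E|_B$ factors over~$\Q$ through multiplication by~$r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By (GZ) and (K), the group $E(K)/E(K)_\tor$ is infinite cyclic, and the
image of $\pi_E(P)$ generates a subgroup of some finite index~$k$. Since
$\Z\pi_E(P)$ meets $E(K)_\tor$ trivially,
\begin{equation}\label{eqn:index}
|E(K)/\Z\pi_E(P)|=k\cdot|E(K)_\tor|.
\end{equation}

The rank of $F(K)$ is at least two, so by (K) the point $\pi_F(P)$ has
finite order, say~$n$. Then $nP\in B(K)$, and Lemma~\ref{lem:count} and
Proposition~\ref{prop:div} give
$$n\,\pi_E(P)=r\,\phi(nP)\in rE(K).$$
Reading this in $E(K)/E(K)_\tor\cong\Z$, we find that $r$ divides~$nk$.
Therefore $r$ divides $dk$, where $d=\gcd(n,r)$.

Finally, $(n/d)\,\pi_F(P)$ is a point of order~$d$ in $F(K)[r]$. By
Lemma~\ref{lem:count} we have $E[r]\cong\Edual[r]=\Fdual[r]\cong F[r]$ as
Galois modules, so $E(K)$ also has a point of order~$d$. Thus $d$ divides
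$|E(K)_\tor|$, and $r$ divides the right side of~(\ref{eqn:index}).
\end{proof}

The rank of $F$ was used only to see that $\pi_F(P)$ is torsion. By (GZ),
Theorem~\ref{thm:main} and Corollary~\ref{cor:main} therefore remain true if
the assumption on $F(\Q)$ is replaced by the weaker one that $L(F/K,s)$
vanishes to order greater than one at $s=1$.

\begin{thebibliography}{ARS12}

\bibitem[Aga08]{Ag1}
A.~Agashe, \emph{Visibility and the Birch and Swinnerton-Dyer conjecture for
analytic rank one}, arXiv:0810.2487 (2008). We follow the numbering of this
version; a revised version appeared in Int. Math. Res. Not. (2009).

\bibitem[Aga09]{Ag0}
A.~Agashe, \emph{Visibility and the Birch and Swinnerton-Dyer conjecture for
analytic rank zero}, arXiv:0908.3823 (2009).

\bibitem[ARS12]{ARS}
A.~Agashe, K.~Ribet, and W.~Stein, \emph{The modular degree, congruence
primes, and multiplicity one}, Number theory, analysis and geometry,
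Springer, 2012, pp.~19--49.

\bibitem[AS02]{AS}
A.~Agashe and W.~Stein, \emph{Visibility of Shafarevich-Tate groups of
abelian varieties}, J. Number Theory \textbf{97} (2002), 171--185.

\bibitem[BD99]{BD}
M.~Bertolini and H.~Darmon, \emph{Euler systems and Jochnowitz congruences},
Amer. J. Math. \textbf{121} (1999), 259--281.

\bibitem[CST14]{CST}
L.~Cai, J.~Shu, and Y.~Tian, \emph{Explicit Gross-Zagier and Waldspurger
formulae}, Algebra Number Theory \textbf{8} (2014), 2523--2572.

\bibitem[CM00]{CM}
J.~Cremona and B.~Mazur, \emph{Visualizing elements in the Shafarevich-Tate
group}, Experiment. Math. \textbf{9} (2000), 13--28.

\bibitem[Eme03]{Em}
M.~Emerton, \emph{Optimal quotients of modular Jacobians}, Math. Ann.
\textbf{327} (2003), 429--458.

\bibitem[Gro91]{Gr}
B.~Gross, \emph{Kolyvagin's work on modular elliptic curves}, $L$-functions
and arithmetic (Durham, 1989), Cambridge Univ. Press, 1991, pp.~235--256.

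\bibitem[GP12]{GP}
B.~Gross and J.~Parson, \emph{On the local divisibility of Heegner points},
Number theory, analysis and geometry, Springer, 2012, pp.~215--241.

\bibitem[GZ86]{GZ}
B.~Gross and D.~Zagier, \emph{Heegner points and derivatives of $L$-series},
Invent. Math. \textbf{84} (1986), 225--320.

\bibitem[Kol90]{Ko}
V.~Kolyvagin, \emph{Euler systems}, The Grothendieck Festschrift, Vol.~II,
Birkh\"auser, 1990, pp.~435--483.

\bibitem[KL16]{KL}
D.~Kriz and C.~Li, \emph{Congruences between Heegner points and quadratic
twists of elliptic curves}, arXiv:1606.03172 (2016).

\bibitem[Maz78]{Ma}
B.~Mazur, \emph{Rational isogenies of prime degree}, Invent. Math.
\textbf{44} (1978), 129--162.

\bibitem[Mum70]{Mu}
D.~Mumford, \emph{Abelian varieties}, Oxford Univ. Press, 1970.

\bibitem[Ope26]{OA}
OpenAI, \emph{Exact Birch--Swinnerton-Dyer formula from low Selmer corank},
preprint (October 2026), \texttt{github.com/openai/math}.

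\bibitem[Rib90]{Ri}
K.~Ribet, \emph{On modular representations of
$\mathrm{Gal}(\overline{\Q}/\Q)$ arising from modular forms}, Invent. Math.
\textbf{100} (1990), 431--476.

\bibitem[Vat03]{Va}
V.~Vatsal, \emph{Special values of anticyclotomic $L$-functions}, Duke Math.
J. \textbf{116} (2003), 219--261.

\bibitem[Wil95]{Wi}
A.~Wiles, \emph{Modular elliptic curves and Fermat's last theorem}, Ann. of
Math. \textbf{141} (1995), 443--551.

\end{thebibliography}

\end{document}
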